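\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the random Hall-Paige theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete mapping of a triple $(X,Y,Z)$ of subsets of a finite group is a bijection $\phi\colon X\to Y$ for which $x\mapsto x\phi(x)$ is a bijection onto $Z$. M\"uyesser and Pokrovskiy proved that when the three sets are close to random and have equal size, the only obstruction to such a map lies in the abelianization. Their theorem contains the Hall-Paige conjecture for large groups and has many other applications.

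We give a short proof of this theorem, including its most general form, and remove the polylogarithmic factor from its error term. The main step reads a matching off a triangulated disc, which allows all groups to be treated in the same way. The proof does not use the R\"odl nibble.
\end{abstract}

\section{Introduction}

The subject of this paper is transversals in the multiplication table of a finite group $G$. Given $X,Y,Z\subseteq G$, a \textbf{complete mapping} of $(X,Y,Z)$ is a bijection $\phi\colon X\to Y$ such that $x\mapsto x\phi(x)$ is a bijection from $X$ to $Z$. Let $G'$ be the commutator subgroup of $G$, and write $\sum X$ for the sum of the images of the elements of $X$ in $G^{\mathrm{ab}}=G/G'$. A complete mapping can exist only if the three sets have the same size and
\begin{equation}\label{eq:HP}
\sum X+\sum Y=\sum Z .
\end{equation}

Hall and Paige \cite{HP} conjectured in 1955 that \eqref{eq:HP} is sufficient when $X=Y=Z=G$. This was proved by Wilcox \cite{Wilcox}, Evans \cite{Evans} and Bray \cite{Bray} using the classification of finite simple groups. Eberhard, Manners and Mrazovi\'c \cite{EMM} later gave an analytic proof for large groups. M\"uyesser and Pokrovskiy \cite{MP} showed that \eqref{eq:HP} is sufficient for all triples close to random ones, and used this to settle, for large groups, problems on sequenceable groups, harmonious groups, zero-sum partitions and transversals in subsquares.

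We prove their theorem in the following slightly stronger form. A \textbf{$p$-random} subset contains each element independently with probability $p$. The order of $G$ is always denoted by $n$, and \textbf{with high probability} means with probability tending to $1$ as $n\to\infty$, uniformly in the other parameters.

\begin{theorem}[Main result]\label{thm:intro}
There is an absolute constant $\eps>0$ with the following property. Let $G$ be a group of order $n$, let $p\geq n^{-1/10^5}$, and let $R^1,R^2,R^3$ be independent $p$-random subsets of $G$. With high probability, every triple $X,Y,Z\subseteq G$ of equal-sized sets satisfying \eqref{eq:HP} and
\[
|X\sd R^1|+|Y\sd R^2|+|Z\sd R^3|\leq \eps p^{600}n
\]
has a complete mapping.
\end{theorem}

Theorem 1.1 of \cite{MP} has the same conclusion for $p\geq n^{-1/10^{105}}$ and error $p^{10^{30}}n/(\log n)^{10^{30}}$, so it is a special case. The applications in \cite{MP} rest on a version in which the three random sets need not be independent \cite[Theorem 4.3]{MP}. We prove that version too (Corollary~\ref{cor:dependent}).

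\subsection{Earlier work}

To our knowledge, the proof in \cite{MP} is the only previous one. We use none of its lemmas, but we keep its plan, which is an instance of the absorption method \cite{RRS}: absorb pairs of vertices using Montgomery's template \cite{Montgomery}, and reduce an arbitrary zero-sum leftover to such pairs. Also from \cite{MP} are the idea of setting aside boundedly many non-generic elements, the way small absorbers are chained in Lemma~\ref{lem:selector}, the use of Gallagher's theorem on commutators, and the idea of matching two random sets with an arbitrary third. The proof becomes short through three changes.

\begin{enumerate}
\item The pairs in \cite{MP} have a product that is prescribed only modulo $G'$. This calls for absorbers inside the cosets of $G'$, built from commutator gadgets of logarithmic size, and for case distinctions according to $|G'|$. Our pairs have product exactly the identity. The leftover is reduced to them by one triangulated disc (Lemma~\ref{lem:cover}), and there are no coset absorbers, commutator gadgets or cases.
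\item All our configurations are built one group element at a time. A single concentration argument (Lemma~\ref{lem:typical}) therefore replaces the theory of separable words in free products.
\item The R\"odl nibble is replaced by the alternating path argument of Woolbright \cite{Woolbright} and of Brouwer, de Vries and Wieringa \cite{BVW}, applied to batches of colours (Lemma~\ref{lem:almost}). Batches of colours are used in a related way in \cite{KPSY}, on top of the nibble.
\end{enumerate}

Lu, Wang and Zhang \cite{LWZ} recently found the asymptotic density above which \eqref{eq:HP} suffices for arbitrary sets. Their result contains the case $p=1$ of Theorem~\ref{thm:intro}, but does not apply to sets of density below $1/2$. They too work with exact inverse products and apply Gallagher's theorem to a single element of $G'$. Their proof adapts the commutator gadgets of \cite{MP}, and relies on the group removal lemma, DeVos's classification of critical trios and Kahn's matching theorem. Finally, reading group relations off a disc is the classical idea of a van Kampen diagram; see \cite{CW} for planar triangulations in the setting of Latin trades.

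\subsection{Organisation of the paper}

Section~\ref{sec:strategy} sketches the argument. Section~\ref{sec:prelim} states the three results we quote and proves some preliminary lemmas. In Section~\ref{sec:variants} we formulate a general theorem and deduce Theorem~\ref{thm:intro} from it, and in Section~\ref{sec:proof} we prove the general theorem. Section~\ref{sec:remarks} shows that character theory can be avoided altogether.

\section{Proof strategy for the main result}\label{sec:strategy}

We look for a perfect matching in a hypergraph whose three parts are copies of $G$ and whose edges are the triples with $abc=e$, where $e$ is the identity. Call two vertices a \emph{twin} if they lie in different parts and are inverse to each other. Twins come in three types, according to the part they miss. We begin by reserving a small random family $W$ of disjoint twins.

\textbf{Absorbing twins.} All twins of one type form an edge with the same copy of $e$. Given up to $100$ of them, we find a bounded set that can be matched together with any one of them, and so behaves like a spare copy of $e$. Arranging such sets along a sparse template gives a set $A$, containing the twins of $W$, which has a perfect matching after any $h$ of these twins of each type are deleted. We then match almost everything outside $A$, leaving a small set $S$ whose product lies in $G'$.

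\textbf{From zero-sum sets to twins.} It remains to match $S$ together with $h$ twins of each type. Write a group element at each point of a triangulated disc, and label the side from $u$ to $v$ by $u^{-1}v$. The labels around a triangle multiply to $e$, so triangles give edges of the hypergraph. An interior side is traversed once in each direction, so it gives two inverse labels. If the boundary spells out $S$, the triangles therefore cover $S$ together with twins, and we choose the interior points greedily to make these twins belong to $W$.

The boundary labels must multiply to $e$, whereas the product of $S$ is only known to lie in $G'$. But a commutator $aba^{-1}b^{-1}$ is itself made of inverse pairs, so inserting a few twins into the boundary corrects the product. This is the only place where commutators appear.

\section{Preliminaries}\label{sec:prelim}

We assume throughout that $n$ is sufficiently large. Constants implicit in $O(\cdot)$ are absolute.

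\subsection{Tools}

We quote the following three results.

\begin{lemma}[McDiarmid \cite{McDiarmid}]\label{lem:mcd}
Let $\xi$ be a function of $k$ independent random variables, such that changing one variable changes $\xi$ by at most $C$. Then $\mathbb{P}(|\xi-\mathbb{E}\xi|\geq a)\leq 2\exp(-2a^2/(kC^2))$ for all $a>0$.
\end{lemma}

\begin{lemma}[Montgomery {\cite[Lemma 10.7]{Montgomery}}]\label{lem:template}
For all sufficiently large $k$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\sqcup Z$ where $|X|=3k$ and $|Y|=|Z|=2k$, which has a perfect matching after any $k$ vertices of $Z$ are deleted.
\end{lemma}

\begin{lemma}[Gallagher \cite{Gallagher}]\label{lem:gallagher}
If $4^\ell\geq |G'|$, then every element of $G'$ is a product of $\ell$ commutators $[a,b]=aba^{-1}b^{-1}$.
\end{lemma}

\subsection{The multiplication hypergraph}

Let $H$ be the hypergraph on $G\times\Z_3$ with parts $G_t=G\times\{t\}$, in which we write $(g)_t$ for the vertex $(g,t)$ and call $g$ its \textbf{label}. The edges of $H$ are the triples
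\[
\{(a)_t,(b)_{t+1},(c)_{t+2}\}\qquad\text{with } abc=e .
\]
As $abc=e$ is equivalent to $bca=e$, the three parts play cyclically symmetric roles. Any two vertices in different parts lie in exactly one edge.

A set of vertices is \textbf{matchable} if it can be partitioned into edges. It is \textbf{admissible} if it has equally many vertices in each part and the product of its labels lies in $G'$. Matchable sets are admissible, and deleting an admissible subset from an admissible set leaves an admissible set.

A \textbf{link pair} of a vertex is a pair that forms an edge with it. The link pairs of $(g)_t$ are the $n$ disjoint pairs
\begin{equation}\label{eq:link}
\{(y)_{t+1},\,((gy)^{-1})_{t+2}\},\qquad y\in G .
\end{equation}
A \textbf{twin of type $t$} is a link pair $\{(y)_{t+1},(y^{-1})_{t+2}\}$ of $(e)_t$, and $(y)_{t+1}$ is its \textbf{first} vertex. Thus the twins are exactly the pairs of vertices in different parts with inverse labels. Each vertex lies in two twins and is the first vertex of one of them.

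\subsection{Almost perfect matchings}

For subsets $X,Y,Z$ of the three parts, in any order, let $\#(X,Y,Z)$ be the number of edges in $X\cup Y\cup Z$. A subset $X$ of one part is \textbf{$\rho$-uniform} if
\[
\#(X,Y,Z)=\rho|Y||Z|\pm n^{9/5}
\]
for all subsets $Y,Z$ of the other two parts. Taking $Y$ and $Z$ to be whole parts shows that $|X|=\rho n\pm n^{4/5}$. The usual count of $4$-cycles shows that random sets are uniform.

\begin{lemma}\label{lem:uniform}
With high probability, a $\rho$-random subset $X$ of a part is $\rho$-uniform.
\end{lemma}

\begin{proof}
For $y,z$ in the other two parts, let $w(y,z)$ be the third vertex of the edge through them, and put $f(y,z)=\mathbf{1}_X(w(y,z))-\rho$. Applying the Cauchy--Schwarz inequality twice gives, for all $Y$ and $Z$,
\[
\Big(\sum_{y\in Y,\,z\in Z}f(y,z)\Big)^4\leq n^4\Phi,\qquad\text{where }\Phi=\sum_{y,y',z,z'}f(y,z)f(y,z')f(y',z)f(y',z')\geq0 .
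\]
A term of $\Phi$ has mean zero unless $w(y,z)$ equals $w(y,z')$, $w(y',z)$ or $w(y',z')$, and each of these equations has $n^3$ solutions. Hence $\mathbb{E}\Phi\leq 3n^3$. By Markov's inequality, $\Phi\leq n^{16/5}$ with high probability.
\end{proof}

The next lemma takes the place of the nibble.

\begin{lemma}\label{lem:almost}
Let $\rho\geq n^{-1/30}$. Let $X$ and $Y$ be $\rho$-uniform subsets of two different parts, and let $Z$ be any subset of the third. Then $X\cup Y\cup Z$ contains a matching with at least $\min(|X|,|Z|)-n^{19/20}$ edges.
\end{lemma}

\begin{proof}
Put $d=n^{19/20}$ and $k=\lceil 2n/d\rceil$. Regard an edge $\{x,y,z\}$ as an edge $xy$ with colour $z$. Let $M$ be a maximum matching in $X\cup Y\cup Z$, and suppose that it misses more than $d$ vertices of each of $X$ and $Z$. Let $X_0$ be the set of uncovered vertices of $X$, and choose disjoint sets $D_1,\dots,D_k\subseteq Z$ of unused colours, each of size at least $n^{9/10}/3$. For $i=1,\dots,k$, let $Y_i\subseteq Y$ be the set of vertices joined to $X_{i-1}$ by an edge with colour in $D_i$, and let $X_i$ consist of $X_0$ and the vertices of $X$ that $M$ matches to $Y_i$.

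By induction, each vertex of $Y_i$ is reached from $X_0$ by a walk that goes from $Y$ to $X$ along edges of $M$, and from $X$ to $Y$ along edges coloured from $D_1,\dots,D_i$, using each $D_j$ at most once. Removing closed subwalks gives a path with the same properties. If this path ended at an uncovered vertex, switching along it would enlarge $M$. So $M$ covers $Y_i$, and $|X_i|=|X_0|+|Y_i|$.

The uniformity of $Y$ and of $X$ gives
\[
\rho|X_{i-1}||D_i|-n^{9/5}\leq \#(X_{i-1},Y,D_i)\leq \#(X,Y_i,D_i)\leq \rho|Y_i||D_i|+n^{9/5}.
\]
Therefore $|Y_i|\geq|X_{i-1}|-6n^{14/15}\geq |X_{i-1}|-d/2$, and so $|X_i|\geq|X_{i-1}|+d/2$. It follows that $|X_k|>kd/2\geq n$, a contradiction.
\end{proof}

\subsection{Cells and generic elements}

To describe dependence between the random sets, we suppose that $V(H)$ is partitioned into sets of size at most $6$, called \textbf{cells}. Two vertices \textbf{clash} if they lie in the same cell but in different parts, and a set is \textbf{clash-free} if no two of its vertices clash. For Theorem~\ref{thm:intro} the cells are singletons, so nothing clashes. In general, a change of coordinates ensures that almost no twin clashes.

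\begin{lemma}\label{lem:coordinates}
There is an automorphism $\psi$ of $H$, preserving each part and the family of admissible sets, which maps all but at most seven twins to clash-free pairs.
\end{lemma}

\begin{proof}
There are at most $15n/2$ clashing pairs. Each is a link pair of exactly one vertex, and that vertex lies in $n$ of the $n^2$ edges. By averaging, there is an edge $\{(a)_0,(b)_1,(c)_2\}$ whose vertices have at most seven clashing link pairs in total. Put $g_0=e$, $g_1=a$, $g_2=ab$, and let $\psi$ send $(y)_t$ to $(g_t^{-1}yg_{t+1})_t$. This map preserves edges and sends $(e)_0,(e)_1,(e)_2$ to the chosen edge. On a set with equally many vertices in each part, the factors $g_t^{\pm1}$ cancel modulo $G'$, so $\psi$ preserves admissibility.
\end{proof}

Write $y\sim y'$ if some cell meets both $\{y,y^{-1}\}\times\Z_3$ and $\{y',y'^{-1}\}\times\Z_3$.

\begin{definition}
An element $g\in G$ is \textbf{generic} if $y\sim gy$ for at most $n/1000$ elements $y\in G$. A vertex is generic if its label is.
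\end{definition}

Each $y$ is related to at most $6\cdot6\cdot2=72$ elements, so at most $72n$ pairs $(g,y)$ satisfy $y\sim gy$. Hence \emph{at most $72000$ elements are non-generic}. Since $\sim$ is symmetric, the inverse of a generic element is generic. By \eqref{eq:link}, at most $n/1000$ link pairs of a generic vertex clash.

\section{The main theorem and its variants}\label{sec:variants}

The following definition covers all the distributions we consider.

\begin{definition}
A random set $Q\subseteq V(H)$ is \textbf{$q$-ample}, with respect to a partition into cells, if its intersections with the cells are mutually independent and $\mathbb{P}(F\subseteq Q)\geq q^{|F|}$ for every clash-free set $F$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $q\geq n^{-1/10^5}$. Let $Q\subseteq R$ be random subsets of $V(H)$ such that $Q$ is $q$-ample and each $R\cap G_t$ is a $p$-random subset of $G_t$. With high probability, every admissible set $T$ satisfying the following conditions is matchable.
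\begin{itemize}
\item $|T\sd R|\leq\eps q^{600}n$.
\item Every vertex of $T$ has at least $10^6$ link pairs inside $T$.
\end{itemize}
\end{theorem}

No assumption is made on the joint distribution of the three sets $R\cap G_t$, beyond their containing $Q$. In the two deductions below we take $\eps\leq1/16$, and we write $\langle X,Y,Z\rangle$ for $(X\times\{0\})\cup(Y\times\{1\})\cup(Z\times\{2\})$.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take singleton cells, $q=p$ and $Q=R=\langle R^1,R^2,(R^3)^{-1}\rangle$. By Lemma~\ref{lem:mcd}, with high probability every vertex of $H$ has at least $p^2n/2$ link pairs inside $R$. Given $X,Y,Z$, the set $T=\langle X,Y,Z^{-1}\rangle$ is admissible by \eqref{eq:HP}, and each of its vertices has at least $p^2n/2-|R\setminus T|\geq10^6$ link pairs inside $T$. So $T$ is matchable, and a partition of $T$ into edges is a complete mapping of $(X,Y,Z)$.
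\end{proof}

Following \cite{MP}, random sets $Q^1,Q^2,Q^3\subseteq G$ are \textbf{disjoint symmetric $q$-random} if each set $\{g,g^{-1}\}$ is independently placed in at most one of them, with probability $q$ for each. The next statement contains \cite[Theorem 4.3]{MP}, the strongest version proved there.

\begin{corollary}\label{cor:dependent}
Let $q\geq n^{-1/10^5}$. Let $R^1,R^2,R^3$ be $p$-random subsets of $G$ containing disjoint symmetric $q$-random sets $Q^1,Q^2,Q^3$, respectively. With high probability, every admissible set $T$ with no vertex labelled $e$ and with $|T\sd\langle R^1,R^2,R^3\rangle|\leq\eps q^{600}n$ is matchable.
\end{corollary}

\begin{proof}
The set $Q=\langle Q^1,Q^2,Q^3\rangle$ is $q$-ample with respect to the cells $\{g,g^{-1}\}\times\Z_3$. It remains to check the second condition of Theorem~\ref{thm:main}. For $g\neq e$, the link pair \eqref{eq:link} clashes only if $y$ lies in $J=\{y: y^2=g^{-1}\}$.

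We have $|J|\leq3n/4$, by an argument from MathOverflow recorded in \cite[Section 3.3]{MP}. Indeed, fix $y\in J$, so that $y\neq y^{-1}$. If $x,xy\in J$, then $x^{-1}yx=y^{-1}$. The solutions $x$ of this equation, if there are any, form a coset of the centraliser of $y$ that does not contain $e$. Hence $2|J|-n\leq|J\cap Jy^{-1}|\leq n/2$.

So the expected number of link pairs of $(g)_t$ inside $Q$ is at least $q^2n/4$. By Lemma~\ref{lem:mcd}, with high probability there are at least $q^2n/8$ for all $g\neq e$ and all $t$. At least $q^2n/16\geq 10^6$ of these lie inside $T$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Setting up}

We make two reductions. First, replacing the cells, $Q$ and $R$ by their preimages under the map of Lemma~\ref{lem:coordinates}, we may assume that \emph{at most seven twins clash}. Genericity refers to these new cells. Second, let $q_0$ be a sufficiently small absolute constant. A $q$-ample set is also $q_0q$-ample, so by taking $\eps=q_0^{600}$ and renaming $q$ we may assume that
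\[
n^{-1/20000}\leq q\leq q_0,
\]
and that the first condition on $T$ reads $|T\sd R|\leq q^{600}n$. Now a factor of $q$ outweighs any absolute constant, and $q^{600}n\geq n^{0.97}$. Also $p\geq q$, because $Q\subseteq R$. Set
\[
\theta=q^{106},\qquad m=\lceil2\theta n\rceil,\qquad \sigma=\lfloor q^{550}n\rfloor,\qquad \ell=\lceil n^{2/3}\rceil,\qquad h=4\sigma+18\ell,
\]
so that $\ell\leq\sigma$ and $2h\leq m$.

Apply Lemma~\ref{lem:template} with $k=m-h$ and delete $m-2h$ vertices of $Z$. This gives a graph $K$ with classes $X$ and $Y\sqcup Z$, where $|Z|=m$, which has a perfect matching after any $h$ vertices of $Z$ are deleted. Our absorber will have exactly $N$ vertices in each part, where
\[
N=2|Y\sqcup Z|+\sum_{x\in X}(9\deg_K(x)-5)=O(m).
\]
Put $\alpha=N/(3pn)\leq1/6$ and $\rho=(1/3-\alpha)p$. We make two further random choices for each vertex, all independent of each other and of $(Q,R)$.
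\begin{itemize}
\item Each vertex is assigned a \textbf{zone} in $\Z_3$. A vertex of $G_t$ goes to zone $t$ with probability $1/3+2\alpha$, and to each other zone with probability $1/3-\alpha$.
\item Each vertex is \textbf{marked} with probability $\theta$.
\end{itemize}
Let $Q^*$ consist of the vertices $(g)_t\in Q$ that lie in zone $t$; this set is $(q/3)$-ample. Let $W$ be the family of twins inside $Q^*$ whose first vertex is marked and whose other vertex is not. The twins in $W$ are pairwise disjoint.

A \textbf{line} is a map $G\to V(H)$ of the form $x\mapsto(gx^{\pm1}g')_t$. Lines $f_1,\dots,f_k$ are \textbf{compatible} if there are at least $n/2$ elements $x$ for which $f_1(x),\dots,f_k(x)$ are distinct and clash-free. The following lemma collects everything we need from the randomness.

\begin{lemma}\label{lem:typical}
With high probability, the following all hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
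\item\label{P:lines} For any compatible lines $f_1,\dots,f_k$ with $k\leq102$, and any set $U$ of at most $q^{104}n$ vertices, there is an $x$ such that $f_1(x),\dots,f_k(x)$ are distinct generic vertices of $Q^*\setminus U$.
\item\label{P:twins} Let $k\leq5$, let $v_1,\dots,v_k\in G$ with $v_i^{-1}v_j$ generic for $i\neq j$, and let $t_i,t_i'\in\Z_3$ with $t_i\neq t_i'$. Then for at least $q^{541}n$ elements $x$, the $k$ twins $\{(v_i^{-1}x)_{t_i},(x^{-1}v_i)_{t_i'}\}$ are distinct members of $W$.
\item\label{P:size} $W$ contains at most $m$ twins of each type.
\item\label{P:zones} The set of vertices of $R\cap G_t$ in zone $j$ is $\rho$-uniform if $j\neq t$, and $(\rho+N/n)$-uniform if $j=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{P:lines}, count the $x$ for which the vertices $f_i(x)$ are distinct and lie in $Q^*$. The mean of this count is at least $(q/3)^{102}n/2\geq2q^{103}n$. The count depends on at most $3n$ independent variables, one for each cell, recording the intersection of the cell with $Q$ and its zones and marks. Lines are injective, so each cell affects at most $6k$ values of $x$. By Lemma~\ref{lem:mcd}, the count is at least $q^{103}n$ except with probability $\exp(-n^{0.9})$. There are at most $6n^2$ lines, so we may take a union bound over $f_1,\dots,f_k$. The vertices of $U$ and the non-generic vertices rule out only $O(q^{104}n)$ values of $x$.

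For \ref{P:twins}, we first check that the $2k$ lines involved are compatible. The two vertices of the $i$th twin clash for at most seven values of $x$. If the $i$th and $j$th twins meet a common cell, then $y=v_i^{-1}x$ satisfies $y\sim(v_j^{-1}v_i)y$, which happens for at most $n/1000$ values of $x$. So the lines are compatible, and the expected number of suitable $x$ is at least $(q/3)^{10}\theta^5(1-\theta)^5n/2\geq2q^{541}n$. We conclude by Lemma~\ref{lem:mcd} and a union bound, as before.

Property \ref{P:size} holds if each part has at most $2\theta n$ marked vertices, which follows from Lemma~\ref{lem:mcd}. Property \ref{P:zones} follows from Lemma~\ref{lem:uniform}, since $(1/3+2\alpha)p=\rho+N/n$.
\end{proof}

From now on we fix an outcome satisfying \ref{P:lines}--\ref{P:zones}. The rest of the proof is deterministic.

\subsection{Absorbers}

Our absorbers are made from one small configuration, which trades link pairs of a given vertex for link pairs of a new vertex.

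\begin{lemma}\label{lem:hub}
Let $1\leq k\leq100$, and let $P_1,\dots,P_k$ be distinct link pairs of one vertex, consisting of generic vertices. Let $U\supseteq P_1\cup\dots\cup P_k$ with $|U|\leq q^{104}n/2$. Then there are $2k+3$ distinct generic vertices in $Q^*\setminus U$, forming pairs $D,P_1',\dots,P_k'$ and one further vertex $w$, such that for every $i$ the set $P_i\cup P_i'\cup D$ is matchable and $P_i'$ is a link pair of $w$.
\end{lemma}

\begin{proof}
By cyclic symmetry we may write $P_i=\{(a_i)_0,(b_i)_1\}$ with $a_ib_ic=e$. For $x,y\in G$ put
\[
D=\{(x)_2,(y)_2\},\qquad P_i'=\{(y^{-1}b_i^{-1})_0,\,(a_i^{-1}x^{-1})_1\},\qquad w=(xc^{-1}y)_2 .
\]
The required partitions are given by the edges
\begin{gather*}
\{(a_i)_0,\,(a_i^{-1}x^{-1})_1,\,(x)_2\},\qquad \{(y^{-1}b_i^{-1})_0,\,(b_i)_1,\,(y)_2\},\\
\{(y^{-1}b_i^{-1})_0,\,(a_i^{-1}x^{-1})_1,\,(xc^{-1}y)_2\},
\end{gather*}
the last being an edge because $b_i^{-1}a_i^{-1}=c$. We choose $x$ and then $y$ using \ref{P:lines}.

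As functions of $x$, the $k+1$ vertices $(x)_2$ and $(a_i^{-1}x^{-1})_1$ are lines with distinct values. Any two in different parts run through the link pairs of a generic vertex $(a_i)_0$, so there is a clash for at most $kn/1000$ values of $x$. Hence the lines are compatible, and we can make these vertices generic members of $Q^*\setminus U$, with $x\neq c$.

As functions of $y$, the $k+2$ vertices $(y)_2$, $(xc^{-1}y)_2$ and $(y^{-1}b_i^{-1})_0$ are lines with distinct values, since $x\neq c$. Any two in different parts run through the link pairs of $(b_i)_1$ or of $(a_i^{-1}x^{-1})_1$, both of which are generic. So there is a clash for at most $2kn/1000$ values of $y$, and we apply \ref{P:lines} again, avoiding $U$ and the vertices already chosen.
\end{proof}

Chaining these configurations gives a set that can be matched with any one of the given pairs.

\begin{lemma}\label{lem:selector}
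Let $P_1,\dots,P_k$ and $U$ be as in Lemma~\ref{lem:hub}, with $|U|\leq q^{104}n/4$. Then there is a set $J\subseteq Q^*\setminus U$ of exactly $9k-5$ vertices such that $J\cup P_i$ is matchable for every $i$.
\end{lemma}

\begin{proof}
For two pairs, Lemma~\ref{lem:hub} gives seven vertices $D\cup P_1'\cup P_2'\cup\{w\}$, which we call a \textbf{switch}. A switch is matchable together with either of its two pairs: with $P_1$, use $P_1\cup P_1'\cup D$ and the edge $P_2'\cup\{w\}$, and symmetrically for $P_2$.

In general, take $D,P_1',\dots,P_k'$ from Lemma~\ref{lem:hub}. The $P_j'$ are link pairs of one vertex and consist of generic vertices. So for each $j<k$ we can find a switch $J_j$ for $P_j'$ and $P_{j+1}'$, avoiding $U$ and all vertices chosen earlier. Let $J$ be the union of $D$, the $P_j'$ and the $J_j$, so that $|J|=2+2k+7(k-1)$. Then $J\cup P_i$ is the disjoint union of the matchable sets
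\[
P_i\cup P_i'\cup D,\qquad J_j\cup P_j'\quad(1\leq j<i),\qquad J_j\cup P_{j+1}'\quad(i\leq j<k).\qedhere
\]
\end{proof}

For a set $U$ of vertices, let $W_U$ be the family of twins in $W$ that are disjoint from $U$. Distributive absorption now gives the absorber.

\begin{lemma}\label{lem:absorber}
Let $U$ be a set of at most $\sigma$ vertices, including all the non-generic ones. Then there is an admissible set $A\subseteq Q^*\setminus U$ of size $3N$, containing every twin in $W_U$, which becomes matchable when any $h$ twins of each type from $W_U$ are deleted.
\end{lemma}

\begin{proof}
The lines $(x)_t$ and $(x^{-1})_{t+1}$ are compatible, since at most seven twins clash. By \ref{P:lines} and \ref{P:size}, we can therefore extend $W_U$ greedily to a family of disjoint twins in $Q^*\setminus U$ with exactly $|Y\sqcup Z|$ twins of each type. For each type, take a copy of $K$ and identify $Y\sqcup Z$ with the twins of that type, placing those from $W_U$ in $Z$. For each $x\in X$ in each copy, apply Lemma~\ref{lem:selector} to the neighbours of $x$, which are link pairs of one vertex, to obtain a set $J_x$. At every step we avoid $U$ and all the vertices chosen so far. This is possible because they number at most $\sigma+3N=O(q^{106}n)$.

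Let $A$ be the union of all the twins and all the sets $J_x$, so that $|A|=3N$. After any $h$ twins are deleted from each copy of $Z$, perfect matchings in the copies of $K$ assign each remaining twin $P$ to its own neighbour $x$. The matchable sets $J_x\cup P$ then partition what is left of $A$. The deleted twins form an admissible set, so $A$ is admissible.
\end{proof}

\subsection{Covering zero-sum sets}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cover}
Let $U$ be as in Lemma~\ref{lem:absorber}. Let $S$ be an admissible set of $3\sigma$ generic vertices, disjoint from every twin in $W_U$. Then there are $h$ twins of each type in $W_U$ whose union with $S$ is matchable.
\end{lemma}

\begin{proof}
We choose twins successively, and call a twin \textbf{fresh} if it belongs to $W_U$ and has not yet been chosen. At all times only $O(\sigma)$ members of $W$ fail to be fresh, and each of them rules out at most five values of $x$ in \ref{P:twins}. As $\sigma\leq q^{550}n$, we have the following.
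\begin{itemize}
\item[$(*)$] In \ref{P:twins}, we can choose $x$ outside any given set of $O(\sigma)$ elements so that the $k$ twins are distinct and fresh.
\end{itemize}

\textbf{Step 1: the boundary.} Every $g\in G$ is a product of three elements $y$ for which the twins $\{(y)_0,(y^{-1})_1\}$ are distinct and fresh. To see this, write $g=x\cdot x^{-1}x'\cdot x'^{-1}g$. First choose $x$ by $(*)$ with $k=1$ and $v_1=e$, making $x^{-1}g$ generic. Then choose $x'$ by $(*)$ with $k=2$, $v_1=x$ and $v_2=g$. The other vertices of these three twins spell out $g^{-1}$. Consequently, any commutator $aba^{-1}b^{-1}$ is the product of the labels of the twelve vertices of six fresh twins, in a suitable order. All twelve vertices lie in $G_0\cup G_1$.

List the vertices of $S$ as follows: those in $G_1$, then one in $G_0$, then those in $G_2$, then the remaining ones in $G_0$. The product of their labels lies in $G'$, so by Lemma~\ref{lem:gallagher} its inverse is a product of $\ell$ commutators. Append twelve vertices to the list for each of these commutators. This uses $6\ell$ twins, and gives distinct generic vertices
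\[
(s_1)_{t_1},\dots,(s_L)_{t_L}\qquad\text{with}\qquad s_1\cdots s_L=e,\qquad L=3\sigma+12\ell .
\]
We read the indices $i$ modulo $L$. By the choice of order, $\{t_i,t_{i+1}\}$ is never $\{1,2\}$, so for each $i$ we can fix
\begin{equation}\label{eq:r}
r_i\in\Z_3\setminus\{0,t_i,t_{i+1}\}.
\end{equation}

\textbf{Step 2: the disc.} Put $u_i=s_1\cdots s_i$, which is well defined modulo $L$. For any $u,v,w\in G$ and $t\in\Z_3$, the triple
\[
\Delta_t(u,v,w)=\{(u^{-1}v)_t,\,(v^{-1}w)_{t+1},\,(w^{-1}u)_{t+2}\}
\]
is an edge of $H$. Given $z,x_1,\dots,x_L\in G$, consider the $3L$ edges shown in Figure~\ref{fig:disc}:
\[
E_i=\Delta_{t_i}(u_{i-1},u_i,x_i),\qquad E_i'=\Delta_{r_i}(x_{i+1},x_i,u_i),\qquad E_i''=\Delta_0(x_i,x_{i+1},z).
\]
Their $9L$ vertices, counted with multiplicity, are the $L$ listed vertices $(s_i)_{t_i}\in E_i$ together with the following $4L$ pairs, one for each interior side.
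\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|l}
\text{side}&\multicolumn{2}{c|}{\text{pair}}&\text{taken from}\\\hline
u_ix_i&(u_i^{-1}x_i)_{t_i+1}&(x_i^{-1}u_i)_{r_i+1}&E_i,\ E_i'\\
u_ix_{i+1}&(u_i^{-1}x_{i+1})_{r_i+2}&(x_{i+1}^{-1}u_i)_{t_{i+1}+2}&E_i',\ E_{i+1}\\
x_ix_{i+1}&(x_i^{-1}x_{i+1})_0&(x_{i+1}^{-1}x_i)_{r_i}&E_i'',\ E_i'\\
zx_i&(z^{-1}x_i)_2&(x_i^{-1}z)_1&E_i'',\ E_{i-1}''
\end{array}
\]
By \eqref{eq:r}, the two vertices of each pair lie in different parts. So each pair is a twin.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\coordinate (a) at (0,0);
\coordinate (b) at (3,0);
\coordinate (c) at (6,0);
\coordinate (x) at (1.5,1.3);
\coordinate (y) at (4.5,1.3);
\coordinate (z) at (3,2.6);
\draw[very thick] (a)--(c);
\draw (a)--(x)--(b)--(y)--(c) (x)--(y)--(z)--(x);
\draw[dashed] (-1,0)--(a) (c)--(7,0) (-1,1.3)--(x) (y)--(7,1.3);
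\draw[dashed] (a)--(-1,0.87) (c)--(7,0.87);
\foreach \pt in {a,b,c,x,y,z} \fill (\pt) circle (1.7pt);
\node[below] at (a) {$u_{i-1}$};
\node[below] at (b) {$u_i$};
\node[below] at (c) {$u_{i+1}$};
\node[above left] at (x) {$x_i$};
\node[above right] at (y) {$x_{i+1}$};
\node[above] at (z) {$z$};
\node[below] at (1.5,0) {$s_i$};
\node[below] at (4.5,0) {$s_{i+1}$};
\node at (1.5,0.45) {$E_i$};
\node at (4.5,0.45) {$E_{i+1}$};
\node at (3,0.85) {$E_i'$};
\node at (3,1.75) {$E_i''$};
\end{tikzpicture}
\caption{Part of the disc. The $u_i$ form the boundary, the $x_i$ form an inner cycle, and $z$ is the centre.}
\label{fig:disc}
\end{figure}

\textbf{Step 3: the interior points.} Choose $z$ so that every $z^{-1}u_i$ is generic; this excludes only $O(\sigma)<n$ elements. Next choose $x_1,\dots,x_L$ in turn, subject to two requirements.
\begin{enumerate}[label=(\roman*)]
\item The element $v^{-1}x_i$ is generic for all $v\in\{z,u_1,\dots,u_L,x_1,\dots,x_{i-1}\}$.
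\item The sides joining $x_i$ to those of its five neighbours $u_{i-1},u_i,z,x_{i-1},x_{i+1}$ that are already defined give distinct fresh twins.
\end{enumerate}
Requirement (i) excludes $O(\sigma)$ values of $x_i$. Any two neighbours $v,v'$ in (ii) have $v^{-1}v'$ generic: for $u_{i-1}$ and $u_i$ this element is $s_i$, and the other cases follow from the choice of $z$ and from (i) at earlier steps. So $(*)$ provides $x_i$.

The $4L$ twins in the table are now distinct members of $W_U$, different from the $6\ell$ twins of Step 1. They are therefore disjoint from each other and from the listed vertices, and the $3L$ edges form a matching. This matching covers exactly $S$ and $4L+6\ell=3h$ twins. Both the matching and $S$ have equally many vertices in each part, and a twin of type $t$ meets each part except $G_t$ once. Hence there are exactly $h$ twins of each type.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

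Let $T$ be as in the theorem. There are at most $216000$ non-generic vertices, and each vertex of $T$ has $10^6>3\cdot216000$ disjoint link pairs in $T$. So we can greedily find a matching $M_0$ in $T$, with $O(1)$ edges, that covers all the non-generic vertices of $T$. The set $T'=T\setminus V(M_0)$ is admissible and consists of generic vertices, and $|T'\sd R|=O(q^{600}n)$.

Let $U$ consist of $R\setminus T'$ and all the non-generic vertices of $H$, so that $|U|\leq\sigma$. Lemma~\ref{lem:absorber} gives an absorber $A\subseteq Q^*\setminus U\subseteq T'$. It has exactly $N$ vertices in $G_t$, all in zone $t$.

Consider the vertices of $R\setminus A$ in a fixed zone $j$. By \ref{P:zones}, they form $\rho$-uniform sets in the two parts other than $G_j$, where $\rho\geq q/6\geq n^{-1/30}$. In $G_j$ they form a set of size
\[
(\rho+N/n)n-N\pm n^{4/5}=\rho n\pm n^{4/5}.
\]
Applying Lemma~\ref{lem:almost} in each zone gives a matching in $R\setminus A$ that misses only $O(n^{19/20})$ vertices. Discard the edges that are not contained in $T'$. What remains is a matching in $T'\setminus A$ that misses $O(q^{600}n)$ vertices, and hence at most $3\sigma$. The missed vertices form an admissible set, and $|T'\setminus A|\geq qn\geq3\sigma$. By discarding further edges, we obtain a matching $M_1$ in $T'\setminus A$ whose set $S$ of missed vertices is admissible and has size exactly $3\sigma$.

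The set $S$ consists of generic vertices, and is disjoint from the twins in $W_U$ because these lie in $A$. Lemma~\ref{lem:cover} gives a matching $M_2$ covering exactly $S$ and $h$ twins of each type from $W_U$. By Lemma~\ref{lem:absorber}, the rest of $A$ is the vertex set of a matching $M_3$. Then $M_0\cup M_1\cup M_2\cup M_3$ partitions $T$ into edges. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsubsection*{Avoiding character theory}

Gallagher's theorem is proved using characters, but we applied it only with $\ell=\lceil n^{2/3}\rceil$. Such a weak bound follows from standard elementary arguments, which we include for completeness.

Let $b$ be the largest size of a conjugacy class. The set $\Gamma$ of commutators is closed under inversion and conjugation, and $|\Gamma|\geq b$ because $[x,g]g=xgx^{-1}$. Let $\gamma_1\cdots\gamma_r$ be a shortest expression for some element of $G'$ as a product of commutators. By minimality, the sets $\gamma_1\cdots\gamma_{3i}\Gamma$ with $0\leq i\leq r/3$ are disjoint. Hence $r\leq3n/b$.

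For a second bound, take generators $g_1,\dots,g_d$ of $G$ with $d\leq\log_2n$. Let $N_i$ be the set of products $c_1^{k_1}\cdots c_j^{k_j}$ of powers of conjugates of $g_i$ with $k_1+\dots+k_j=0$. This is a normal subgroup containing every $[x,g_i]$, so $G'\subseteq N_1\cdots N_d$. As in the proof of Dietzmann's lemma, two powers of the same conjugate can be merged after conjugating the factors between them, so we may take $j\leq b$. Each factor $c^k$ is a commutator times $g_i^k$. Collecting the powers of $g_i$ on the right shows that every element of $N_i$ is a product of at most $b$ commutators. Hence $r\leq b\log_2n$.

Together the two bounds give $r\leq\sqrt{3n\log_2n}\leq n^{2/3}$ for large $n$.

\subsubsection*{The error term}

We have not optimised the exponent $600$, most of which comes from the degree bound in Lemma~\ref{lem:template}. As observed in \cite{MP}, the error term in Theorem~\ref{thm:intro} cannot be of larger order than $p^2n$, since deleting about that many vertices can isolate a vertex. It would be interesting to know whether $p^2n$ is the correct order.

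\end{document}
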